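\documentclass[reqno,12pt]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\K}{\mathbb{F}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rep}{\mathbf{Rep}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\udim}{\underline{\dim}}

\title{Short Proofs for Harder-Narasimhan Types of Persistence Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fersztand, Jacquard, Nanda and Tillmann proved four theorems on how much of a persistence module is remembered by its Harder-Narasimhan types. We give short proofs of all four, assuming only the Harder-Narasimhan, Krull-Schmidt and barcode theorems. (1) The skyscraper invariant determines the rank invariant by uniqueness of the filtration. (2) The complete central charges for zigzag modules correspond to convex polygons. (3) Rectangle modules are handled by averaging one coordinate at a time, with no network flows and no four functions theorem. (4) For ladder modules, a generic central charge detects a largest summand, so no filtration has to be computed. The proofs also remove the genericity hypothesis from (3), and reduce the number of central charges in (4) from cubic to linear in the length of the ladder.
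\end{abstract}

\maketitle

\section{Introduction}

Harder and Narasimhan \cite{hn} showed that a vector bundle on a curve is built in a canonical way from semistable pieces of decreasing slope. The same holds for quiver representations \cite{king,reineke,rudakov}, where the dimension vectors of the pieces form a discrete invariant. Such invariants are in demand in multiparameter persistence, which has no barcodes and whose standard substitute is the rank invariant of Carlsson and Zomorodian \cite{cz}.

Fersztand, Jacquard, Nanda and Tillmann \cite{fjnt} measured the strength of these invariants in four theorems. Our aim is to prove all four more simply. The main point is that nearly every module involved is a direct sum of modules of dimension at most one at each vertex, and the slope of such a summand is the mean of a function over a set.

\subsection*{Outline and summary of results}
A \emph{central charge} on a finite quiver $Q$ is a function $\alpha:Q_0\to\bbR$ on its vertices. It gives each nonzero representation $V$ a slope $\mu_\alpha(V)$ and an HN type $\T_\alpha[V]$, both defined in Section \ref{sec:hn}. A set of central charges is \emph{complete} on a class of representations if the resulting HN types separate its isomorphism classes. The \emph{skyscraper invariant} consists of the HN types along the indicator functions of single vertices. We letter the theorems as in \cite{fjnt}.

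\begin{theorem*}[\textbf{A}]
On every finite quiver, the skyscraper invariant determines the rank invariant. The converse fails already for the commutative square.
\end{theorem*}

The proof in \cite{fjnt} shows by induction that each term of positive slope in the filtration is generated at one vertex $x$. In Section \ref{sec:sky} we start instead from the subrepresentation generated at $x$, and apply uniqueness once. That subrepresentation is also the starting point of the algorithms in \cite{fj}. The example for the converse is taken from \cite{fjnt}.

\begin{theorem*}[\textbf{B}]
For zigzag persistence modules of any orientation, complete central charges exist, and they are exactly the solutions of \eqref{eq:kinser} below. For ordinary persistence modules they are the strictly decreasing functions.
\end{theorem*}

The inequalities \eqref{eq:kinser} are due to Kinser \cite{kinser}, whose results are quoted in \cite{fjnt}. He proves by induction on the quiver that they make every indecomposable stable, and their solvability is shown there using Farkas' lemma. In Section \ref{sec:zigzag} we use instead the chord diagrams of Apruzzese and Igusa \cite[Section 1]{ai}, from whom we also take the semistability test and the idea for constructing a solution. In those diagrams \eqref{eq:kinser} says that a polygon is strictly convex, and completeness can be read off directly.

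\begin{theorem*}[\textbf{C}]
On every grid of dimension $d\geq2$, the skyscraper invariant of multiparameter persistence modules is strictly finer than the rank invariant. A central charge which gives distinct rectangles distinct slopes is complete on rectangle-decomposable modules if and only if it strictly decreases along every edge.
\end{theorem*}

The proof in \cite{fjnt} builds a flow network, bounds its cuts by a corollary of the four functions theorem, and then applies the max-flow/min-cut theorem. All that is needed is a case of the correlation inequality of Chebyshev and Harris \cite{harris}, which we prove in one paragraph in Section \ref{sec:multi}. We also classify the complete central charges without the hypothesis on slopes.

\begin{theorem*}[\textbf{D}]
For nestfree ladder persistence modules of length $\ell\geq4$, no single central charge is complete. For every $\ell$, an explicit finite set of central charges is complete.
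\end{theorem*}

For the first assertion, \cite{fjnt} finds a contradictory weighted sum of five inequalities. In Section \ref{sec:ladder} we keep that strategy, but need only compare two rows vertex by vertex. For the second, \cite{fjnt} lists all inclusions between indecomposables, partitions the indecomposables into linearly independent families, computes their HN types along tailored charges, and inverts over the inclusion order. We replace these steps by one argument which works on every quiver. It uses the canonical weight of Schofield \cite{schofield}; for the stability of such thin modules in general, see \cite[Section 3]{sttvw}. A last subsection, not needed for Theorem D, shows that $\ell+2$ charges suffice. It also recovers the cubic family of \cite{fjnt}, whose members are supported on at most two vertices.

Numbering and comparisons refer to the March 2023 text of \cite{fjnt}. The journal version states Theorem D for interval-decomposable ladder modules, and our proof covers that form too. It also adds a comparison with the generalised rank invariant, which we do not treat.

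\section{HN types and complete central charges}\label{sec:hn}

This section fixes notation and proves two elementary facts about completeness.

\subsection{Thin representations}
All quivers are finite, and all representations are finite-dimensional over a fixed field $\K$. By the Krull-Schmidt theorem, each representation is a direct sum of indecomposables with uniquely determined multiplicities.

For $P\subset Q_0$, let $\I[P]$ be the representation with $\K$ at the vertices of $P$, identity maps on the edges inside $P$, and zero elsewhere. Its dimension vector is the indicator function $\one_P$. It is indecomposable when $P$ is \textbf{connected}, meaning nonempty and connected in the underlying graph. Call $U\subset P$ \textbf{closed} in $P$ if no edge runs from $U$ to $P\setminus U$. The subrepresentations of $\I[P]$ are the $\I[U]$ with $U$ closed in $P$, and the corresponding quotients are the $\I[P\setminus U]$.

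\subsection{HN filtrations and types}
The \textbf{slope} of $V\neq0$ along a central charge $\alpha$ is
\[
\mu(V)=\mu_\alpha(V):=\frac{\sum_x\alpha(x)\dim V_x}{\sum_x\dim V_x}.
\]
We call $V$ \textbf{semistable} if $\mu(U)\leq\mu(V)$ for all subrepresentations $0\neq U\subsetneq V$, and \textbf{stable} if these inequalities are strict. Note that $\mu(V)$ is a mean of $\mu(U)$ and $\mu(V/U)$ with positive weights. In particular, a stable $V$ satisfies
\begin{equation}\label{eq:seesaw}
\mu(U)<\mu(V)<\mu(V/U)\qquad\text{for }0\neq U\subsetneq V.
\end{equation}
We apply these terms to a set $P$ when we mean $\I[P]$. Thus $\mu(P)$ is the mean of $\alpha$ over $P$.

\begin{theorem}[{\cite{rudakov}, \cite[Proposition 2.4]{bridgeland}}]\label{thm:hn}
Given $\alpha$, every representation $V$ has a unique filtration $0=V^0\subsetneq\dots\subsetneq V^n=V$ whose factors $V^i/V^{i-1}$ are semistable and of strictly decreasing slope.
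\end{theorem}

This is the \textbf{HN filtration}. The \textbf{HN type} $\T_\alpha[V]$ sends $\lambda\in\bbR$ to the dimension vector of the factor of slope $\lambda$, or to $0$ if there is no such factor. Dimension vectors determine slopes, so this is the same information as the list of dimension vectors of the factors.

A subrepresentation of $S\oplus S'$ is an extension of a subrepresentation of $S'$ by one of $S$. Hence a direct sum of semistable representations of equal slope is semistable. So if we index the HN filtrations of $V$ and $W$ by slope, their direct sum is the HN filtration of $V\oplus W$, and
\begin{equation}\label{eq:add}
\T_\alpha[V\oplus W]=\T_\alpha[V]+\T_\alpha[W].
\end{equation}

\subsection{Criteria for completeness}
The following necessary condition, and the idea of its proof, come from \cite[Lemma 2.7]{fjnt}.

\begin{lemma}\label{lem:necessary}
Let $I$ be indecomposable. If $\alpha$ is complete on a class which contains $U\oplus I/U$ for every subrepresentation $U\subset I$, then $I$ is stable.
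\end{lemma}

\begin{proof}
Suppose that $I$ is not stable. It suffices to find $0\neq U\subsetneq I$ with $\T_\alpha[I]=\T_\alpha[U]+\T_\alpha[I/U]$, for then $I$ has the same HN type as the decomposable representation $U\oplus I/U$. If $I$ is not semistable, take the first nonzero term of its HN filtration. Otherwise take $U$ with $\mu(U)=\mu(I)$. Then $U$ is semistable. So is $I/U$, since a subrepresentation of slope greater than $\mu(I)$ would have a preimage in $I$ of slope greater than $\mu(I)$. All three types are thus concentrated at $\mu(I)$, where the dimension vectors add.
\end{proof}

For a family $\cP$ of connected subsets of $Q_0$, let $\Rep(\cP)$ be the class of representations isomorphic to direct sums of the $\I[P]$ with $P\in\cP$. Take differences of multiplicities and use \eqref{eq:add}. This shows that a set $A$ of central charges fails to be complete on $\Rep(\cP)$ exactly when there are integers $n_P$, not all zero, with
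\begin{equation}\label{eq:relation}
\sum_{P\in\cP}n_P\,\T_\alpha\big[\I[P]\big]=0\qquad\text{for all }\alpha\in A.
\end{equation}

\begin{lemma}\label{lem:independent}
Suppose that every $P\in\cP$ is $\alpha$-semistable. Then $\alpha$ is complete on $\Rep(\cP)$ if and only if, for each $\lambda$, the members of $\cP$ of slope $\lambda$ have linearly independent indicator functions.
\end{lemma}

\begin{proof}
Evaluated at $\lambda$, the relation \eqref{eq:relation} reads $\sum_{\mu(P)=\lambda}n_P\one_P=0$.
\end{proof}

\section{From the skyscraper invariant to the rank invariant}\label{sec:sky}

Let $Q$ be any finite quiver, possibly with cycles. For a vertex $x$, put $\delta_x=\one_{\{x\}}$, and let $\gen{V_x}$ be the subrepresentation of $V$ generated by $V_x$. The \textbf{rank invariant} is $\rho_V(x,y)=\dim\gen{V_x}_y$, and the \textbf{skyscraper invariant} is the family of all $\T_{\delta_x}[V]$. The next result gives Theorem A and the first part of Theorem C. (Grids are defined in Section \ref{sec:multi}.)

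\begin{theorem}\label{thm:rank}
For every representation $V$ and vertex $x$,
\[
\rho_V(x,-)=\sum_{\lambda>0}\T_{\delta_x}[V](\lambda).
\]
On every grid of dimension $d\geq2$, there are two persistence modules with equal rank invariants and different skyscraper invariants.
\end{theorem}

\begin{proof}
Every nonzero quotient of $\gen{V_x}$ is nonzero at $x$, and so has positive $\delta_x$-slope. This applies to the last HN factor of $\gen{V_x}$, so all its HN factors have positive slope. The quotient $V/\gen{V_x}$ vanishes at $x$, so it is zero or semistable of slope $0$. By uniqueness, the HN filtration of $V$ is that of $\gen{V_x}$, followed by $V$ if $V\neq\gen{V_x}$. This proves the formula.

Now let $x\to y$ and $x\to z$ be two distinct edges of a grid, and put
\[
W=\I[\{x,y\}]\oplus\I[\{x,z\}],\qquad W'=\I[\{x,y,z\}]\oplus\I[\{x\}].
\]
All squares commute, since paths of length two act as zero. Both modules are generated at $x$, they have the same dimension vector, and no nonzero map leaves $y$ or $z$. Hence $\rho_W=\rho_{W'}$. Each of the four summands is $\delta_x$-semistable, because its proper subrepresentations vanish at $x$. By \eqref{eq:add}, the HN type of $W$ is supported on $\{1/2\}$ and that of $W'$ on $\{1/3,1\}$.
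\end{proof}

\section{Complete central charges for zigzag persistence modules}\label{sec:zigzag}

Let $Q$ have vertices $x_0,\dots,x_\ell$ and, for $1\leq j\leq\ell$, one edge $e_j$ which is either \emph{forward}, $x_{j-1}\to x_j$, or \emph{backward}, $x_{j-1}\leftarrow x_j$. Its representations are the \textbf{zigzag persistence modules}, and they are called \textbf{ordinary} when all edges are forward. Write $[a,b]=\{x_a,\dots,x_b\}$. By Gabriel's theorem \cite{gabriel}, every representation is a direct sum of modules $\I[a,b]$. The intervals which occur are its \emph{bars}.

Deleting the forward edges cuts $Q$ into intervals $X_0,\dots,X_r$, listed from left to right. Deleting the backward edges instead gives $Y_0,\dots,Y_s$. Kinser's inequalities are
\begin{equation}\label{eq:kinser}
\mu(X_0)>\dots>\mu(X_r),\qquad\mu(Y_0)<\dots<\mu(Y_s).
\end{equation}
For ordinary persistence modules we have $X_j=\{x_j\}$ and $s=0$, so they reduce to $\alpha(x_0)>\dots>\alpha(x_\ell)$. Theorem B therefore follows from the next result.

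\begin{theorem}\label{thm:zigzag}
The following conditions on $\alpha$ are equivalent, and some $\alpha$ satisfies them:
\begin{enumerate}
\item $\alpha$ is complete on all representations of $Q$;
\item every interval is stable;
\item the inequalities \eqref{eq:kinser} hold.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{lem:necessary} gives $(1)\Rightarrow(2)$. Since $X_{i+1}$ is closed in $X_i\cup X_{i+1}$, and $Y_i$ is closed in $Y_i\cup Y_{i+1}$, the inequalities \eqref{eq:seesaw} give $(2)\Rightarrow(3)$.

For $0\leq j\leq\ell+1$, put $h(j)=\alpha(x_0)+\dots+\alpha(x_{j-1})$ and $p_j=(j,h(j))\in\bbR^2$. The slope of $[i,k-1]$ is the gradient of the chord $p_ip_k$. Let $f$ be the piecewise linear function which interpolates $p_0$, $p_{\ell+1}$ and the $p_j$ with $e_j$ forward. Define $g$ likewise from the backward edges. The successive gradients of $f$ are the $\mu(X_i)$, and those of $g$ are the $\mu(Y_i)$. So (3) says that $f$ is concave and $g$ is convex, each with a genuine corner at every interior node. This holds if we choose $h(j)=\pm j(\ell+1-j)$, with the plus sign when $e_j$ is forward, and set $\alpha(x_j)=h(j+1)-h(j)$. Thus (3) has a solution.

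Now assume (3). As $f$ and $g$ agree at both ends, we have $g\leq f$. Each $p_j$ lies on one of the two graphs, so $g(j)\leq h(j)\leq f(j)$. If $i<j<k$ and $e_j$ is forward, then $p_j$ is a corner of $f$, while $p_i$ and $p_k$ lie on or below its graph. This and the symmetric argument for $g$ show that
\begin{equation}\label{eq:chord}
p_j\text{ is strictly above }p_ip_k\text{ if }e_j\text{ is forward, and strictly below it otherwise.}
\end{equation}

Let $[i',k'-1]$ be a component of a closed subset of $[i,k-1]$. Either $i'=i$ or $e_{i'}$ is forward, and either $k'=k$ or $e_{k'}$ is backward. By \eqref{eq:chord}, the chord $p_{i'}p_{k'}$ starts on or above $p_ip_k$ and ends on or below it, so its gradient is no larger. Averaging over components shows that every interval is semistable. Also by \eqref{eq:chord}, no three of the $p_j$ are collinear. So distinct intervals of equal slope have distinct left endpoints, which makes their indicator functions linearly independent. Lemma \ref{lem:independent} gives (1).
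\end{proof}

\section{Complete central charges for rectangle-decomposable modules}\label{sec:multi}

The \textbf{grid} of dimension $d$ with sides $\ell_1,\dots,\ell_d\geq1$ has vertex set $\prod_i\{0,\dots,\ell_i\}$, and an edge $x\to y$ whenever $y-x$ is a standard basis vector. A \textbf{multiparameter persistence module} is a representation in which all squares commute. A \textbf{rectangle} is a product of $d$ nonempty integer intervals, and the \textbf{rectangle-decomposable} modules form $\Rep(\cP)$ for the family $\cP$ of rectangles.

\begin{lemma}[Chebyshev, Harris]\label{lem:harris}
If $\alpha$ weakly decreases along every edge of a rectangle $R$, then $R$ is semistable.
\end{lemma}

\begin{proof}
Let $U\neq\emptyset$ be closed in $R$. Partition $R$ into lines parallel to the $i$-th axis, and replace $\alpha$ on each line by its mean there. The new function still weakly decreases along edges, and it has the same sum over $R$. Its sum over $U$ is at least as large as before. Indeed, $U$ meets each line in a final segment, and a nonempty final segment of a decreasing sequence has mean at most that of the whole sequence. Doing this for $i=1,\dots,d$ in turn leaves the constant function $\mu(R)$. Hence $\sum_{x\in U}\alpha(x)\leq|U|\,\mu(R)$.
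\end{proof}

\begin{theorem}\label{thm:rect}
A central charge is complete on rectangle-decomposable modules if and only if it strictly decreases along every edge and the rectangles of each slope have linearly independent indicator functions.
\end{theorem}

\begin{proof}
For an edge $x\to y$, the sets $\{x,y\}$, $\{x\}$ and $\{y\}$ are rectangles. If $\alpha$ is complete, then $\{x,y\}$ is stable by Lemma \ref{lem:necessary}, so $\alpha(x)>\alpha(y)$. We may therefore assume that $\alpha$ strictly decreases along edges. Then every rectangle is semistable by Lemma \ref{lem:harris}, and Lemma \ref{lem:independent} applies.
\end{proof}

Outside the hyperplanes $\mu_\alpha(R)=\mu_\alpha(R')$, where $R\neq R'$ are rectangles, the independence condition holds automatically. This completes the proof of Theorem C.\footnote{Theorems 5.6 and 5.10 of \cite{fjnt} are printed with the category of all persistence modules. Their proof, and Theorem C there, concern rectangle-decomposable modules.}

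\section{Complete central charges for ladder persistence modules}\label{sec:ladder}

A \textbf{ladder persistence module} of length $\ell\geq1$ is a representation, with commuting squares, of the quiver
\[
\xymatrix{
x_0^+\ar[r]\ar[d]&x_1^+\ar[r]\ar[d]&\cdots\ar[r]&x_\ell^+\ar[d]\\
x_0^-\ar[r]&x_1^-\ar[r]&\cdots\ar[r]&x_\ell^-
}
\]
Equivalently, it is a morphism $\phi:V^+\to V^-$ of ordinary persistence modules. It is \textbf{nestfree} if neither row has two bars $[a,b]$ and $[a',b']$ with $a<a'\leq b'<b$.

\subsection{Nestfree modules}
Write $[a,b]^\pm=\{x_a^\pm,\dots,x_b^\pm\}$. Let $\cP_\ell$ consist of all the intervals $[a,b]^+$ and $[c,d]^-$, together with the sets
\[
R^{a,b}_{c,d}:=[a,b]^+\cup[c,d]^-\qquad(c\leq a\leq d\leq b).
\]
The modules in $\Rep(\cP_\ell)$ are called \textbf{interval-decomposable}. The next result is \cite[Theorem 5.3]{jnt}, and \cite{fjnt} uses it as an input. We include its proof by matrix reduction to keep the account self-contained.

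\begin{prop}[Jacquard, Nanda, Tillmann]\label{prop:jnt}
Every nestfree module is interval-decomposable.
\end{prop}

\begin{proof}
Write $V^+=\bigoplus_j\I[a_j,b_j]$ and $V^-=\bigoplus_i\I[c_i,d_i]$, with the bars in lexicographic order. As there is no nesting, all four sequences of endpoints weakly increase. A nonzero map $\I[a,b]\to\I[c,d]$ exists exactly when $c\leq a\leq d\leq b$, and it is then a scalar on the overlap $[a,d]$. So $\phi$ is a matrix of scalars $\phi_{ij}$, and we may assume that it is nonzero. Let $j$ be its first nonzero column, and let $i$ be the last row with $\phi_{ij}\neq0$.

If $\phi_{i'j}\neq0$ with $i'<i$, then $c_{i'}\leq c_i\leq a_j\leq d_{i'}\leq d_i$. If $\phi_{ij'}\neq0$ with $j'>j$, then $a_j\leq a_{j'}\leq d_i\leq b_j\leq b_{j'}$. In both cases the entry factors through $\phi_{ij}$. Automorphisms of $V^-$ and $V^+$ therefore clear the rest of column $j$ and of row $i$. This splits off $\I[R^{a_j,b_j}_{c_i,d_i}]$ with a nestfree complement, and induction finishes the proof.
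\end{proof}

Here is the first half of Theorem D. By Proposition \ref{prop:jnt}, it implies the same statement for interval-decomposable modules.

\begin{theorem}\label{thm:negative}
For $\ell\geq4$, no central charge is complete on nestfree modules.
\end{theorem}

\begin{proof}
Suppose that $\alpha$ is complete. If $U$ is closed in $P\in\cP_\ell$, then $\I[U]\oplus\I[P\setminus U]$ is a ladder module whose bars in each row are disjoint, so it is nestfree. By Lemma \ref{lem:necessary}, every $P\in\cP_\ell$ is stable. For $i=0,1,2$, consider the set $R^{i+1,i+2}_{i,i+1}$, which is the zigzag
\[
x_i^-\longrightarrow x_{i+1}^-\longleftarrow x_{i+1}^+\longrightarrow x_{i+2}^+.
\]
Its right end gives a subrepresentation and its left end a quotient, so $\alpha(x_{i+2}^+)<\alpha(x_i^-)$ by \eqref{eq:seesaw}. Averaging over $i$ gives $\mu([2,4]^+)<\mu([0,2]^-)$. But $[0,2]^-$ is closed in $R^{2,4}_{0,2}$ with complement $[2,4]^+$, so \eqref{eq:seesaw} gives the opposite inequality.
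\end{proof}

\subsection{A finite complete set}
In this subsection $Q$ is any quiver, with vertices $v_1,\dots,v_N$. Fix a transcendental number $\varepsilon\in(0,N^{-2})$. For an integer-valued central charge $\alpha$, put
\[
\tilde\alpha(v_i):=\alpha(v_i)+\varepsilon^i.
\]

\begin{lemma}\label{lem:generic}
Let $\cP$ be a family of connected sets, each of which is stable along some member of a set $A$ of integer-valued central charges. Then $\{\tilde\alpha\mid\alpha\in A\}$ is complete on $\Rep(\cP)$.
\end{lemma}

\begin{proof}
Unequal $\alpha$-slopes of vertex sets differ by at least $N^{-2}$, and passing to $\tilde\alpha$ raises each slope by at most $\varepsilon$. So stable sets remain stable. The values of $\tilde\alpha$ are linearly independent over $\bbQ$, so distinct nonempty sets have distinct $\tilde\alpha$-slopes.

Suppose that the charges $\tilde\alpha$ admit a nontrivial relation \eqref{eq:relation}. Choose $P$ of largest cardinality with $n_P\neq0$, choose $\tilde\alpha$ along which $P$ is stable, and evaluate the relation at $\mu_{\tilde\alpha}(P)$. The HN factors of any $\I[P']$ have the form $\I[P'']$ with $P''\subset P'$, and such a factor has this slope only if $P''=P$. So only sets $P'\supset P$ contribute. By maximality the relation reads $n_P\one_P=0$, a contradiction.
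\end{proof}

\begin{theorem}\label{thm:positive}
For any family $\cP$ of connected sets in a finite quiver, some set of at most $|\cP|$ central charges is complete on $\Rep(\cP)$.
\end{theorem}

\begin{proof}
For $P\in\cP$, let $\alpha_P$ be outdegree minus indegree in the subquiver induced on $P$, and zero outside $P$. If $U$ is closed in $P$, then the edges inside $U$ cancel, and
\[
\sum_{x\in U}\alpha_P(x)=-\#\{\text{edges from }P\setminus U\text{ to }U\}.
\]
This is zero for $U=P$. It is negative for $\emptyset\neq U\subsetneq P$, as $P$ is connected. So $P$ is $\alpha_P$-stable, and Lemma \ref{lem:generic} applies.
\end{proof}

Taking $\cP=\cP_\ell$ and using Proposition \ref{prop:jnt} completes the proof of Theorem D.

\subsection{Smaller and sparser complete sets}
The complete set in \cite{fjnt} has $(2\ell^3+3\ell^2+13\ell+12)/6$ elements, and its authors ask whether this is minimal. It is not.

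\begin{prop}\label{prop:linear}
Some set of $\ell+2$ central charges is complete on $\Rep(\cP_\ell)$.
\end{prop}

\begin{proof}
We use Lemma \ref{lem:generic}. The charge $x_i^\pm\mapsto-i$ makes every $[c,d]^-$ stable. For $0\leq a\leq\ell$, put
\[
\alpha_a=(a+1)\,\delta_{x_a^+}-a\,\delta_{x_a^-}+\sum_{i<a}\delta_{x_i^-}.
\]
Each $[a,b]^+$ is $\alpha_a$-stable, since its proper closed subsets miss $x_a^+$. Now let $P=R^{a,b}_{c,d}$, whose slope $(a-c+1)/|P|$ lies strictly between $0$ and $1$, and let $\emptyset\neq U\subsetneq P$ be closed. If $x_a^+\in U$, then $P\setminus U\subset[c,a-1]^-$ has slope $1$, so $\mu(U)<\mu(P)$. If $x_a^+\notin U$, then $\mu(U)\leq0$, because $U$ contains $x_a^-$ whenever it contains some $x_i^-$ with $i<a$. So $P$ is $\alpha_a$-stable.
\end{proof}

The charges of \cite[Definition 6.10]{fjnt} have the merit of small support. Passing to a largest summand also gives a short proof that they are complete.

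\begin{prop}\label{prop:sparse}
Some set of $O(\ell^3)$ central charges, each supported on at most two vertices, is complete on $\Rep(\cP_\ell)$.
\end{prop}

\begin{proof}
Take all the $\delta_x$. For each $c<a$, with $q=a-c$, and each $k$ with $q+2\leq k\leq2\ell+2$, take also one charge
\[
\delta_{x_a^+}+t\,\delta_{x_c^-},\qquad t\notin\bbQ,\qquad\frac{q}{k-q}<t<\frac{q+1}{k-q-1}.
\]
Given a nontrivial relation \eqref{eq:relation}, choose $P$ with $n_P\neq0$ and $k=|P|$ maximal. The set $S$ of sources of $P$ is a single vertex or a pair $\{x_a^+,x_c^-\}$ with $c<a$. Use the charge attached to $S$ and $k$, and put $\lambda=\mu(P)$.

A nonempty proper closed subset of $P$ misses a vertex of $S$. If $|S|=1$, its slope is $0$. If $|S|=2$, its slope is at most $1/(k-q)$ or at most $t/(q+1)$, and both numbers are less than $\lambda=(1+t)/k$. So $P$ is stable.

Any vertex set of slope $\lambda$ contains $S$ and has $k$ elements; when $|S|=2$ this uses $t\notin\bbQ$. By maximality of $k$, the relation at $\lambda$ therefore reads $\sum n_{P'}\one_{P'}=0$, summed over the semistable $P'\in\cP_\ell$ which contain $S$ and have $k$ elements. Each such $P'$ is generated by $S$, as otherwise the closed subset generated by $S$ would have larger slope. So $S$ fixes the left ends of its nonempty rows, and since $|P'|=k$, the length of its top row determines $P'$. Thus either $S$ lies in the bottom row and $P'=P$, or the top rows of these sets are nonempty and strictly ordered by inclusion. In both cases the $\one_{P'}$ are linearly independent, so $n_P=0$, a contradiction.
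\end{proof}

\end{document}
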